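\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Short Proofs of Bounds on Unique-Neighbor Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary linear code is the kernel of a binary matrix. Its \emph{distance} is the least size of a nonempty set of columns on which every row has even weight. If we ask only that no row have weight $1$, we obtain the \emph{stopping distance} of the matrix. The main result of Linial and Orzech's \emph{Bounds on Unique-Neighbor Codes} compares the largest values of these two parameters among matrices of a given size. It determines both when there are at most three more columns than rows, describes the extremal matrices with one extra column, and shows that the two maxima first differ at size $4\times 8$.

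We give a short proof of this entire theorem, with no induction, no tables of codes and no outside results. We also give a short proof, with smaller error terms, of their harmonic-number estimate for matrices in standard form. Only elementary linear algebra and probability are needed.
\end{abstract}

\section{Introduction and Main Problems}

All matrices in this note are binary, have at least one row, and have more columns than rows. Rank and kernel are taken over $\F_2$, and $[t]=\{1,\dots,t\}$. We identify a row with the set of columns in which it has a $1$. A nonempty set $S$ of columns is \emph{even} if $|r\cap S|$ is even for every row $r$. It is \emph{$1$-free} if $|r\cap S|\ne1$ for every row $r$. Thus the even sets are the supports of the nonzero vectors in the kernel, and all of them are $1$-free.

We use the notation of Linial and Orzech \cite{LO}.

\begin{definition}
For a matrix $A$, let $\e(A)$ be the least size of an even set and $u(A)$ the least size of a $1$-free set.
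\begin{itemize}
\item $\e(m,n)$ and $u(m,n)$ are the maxima of $\e(A)$ and $u(A)$ over all $m\times n$ matrices.
\item $u_I(m,n)$ is the maximum of $u(A)$ over the $m\times n$ matrices in \emph{standard form} $[I_m\mid B]$.
\end{itemize}
\end{definition}

\begin{remark}
Our upper bounds hold regardless of rank, and our examples have full row rank. So the results are the same whether or not full rank is required in this definition.
\end{remark}

Linial and Orzech conjecture that there is a constant $c<\frac12$ such that, at any fixed positive rate $1-\frac mn$, one has $u(m,n)\le cn$ for large $n$. Their study of this conjecture includes solutions to the following two problems.

\begin{problem}\label{pr:small}
Find $u(n,n+k)$ and $\e(n,n+k)$ for $k\le3$. Where do $u$ and $\e$ first differ?
\end{problem}

\begin{problem}\label{pr:standard}
Estimate $u_I(n,n+k)$ for fixed $k$.
\end{problem}

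The answer to Problem~\ref{pr:small} is \cite[Theorem 7.1]{LO}, which they designate as their main result. The answer to Problem~\ref{pr:standard} is \cite[Theorem 4.1]{LO}. We give simpler proofs of both.

\subsection{Earlier work and related contexts}

We know of no complete proof of either theorem outside \cite{LO}, but several ingredients have a longer history. In the literature on erasure decoding, $1$-free sets are called \emph{stopping sets}. Schwartz and Vardy \cite[Theorem 3]{SV} observed that $u(A)=\e(A)$ whenever $\e(A)\le3$. They also used rows of weight $2$ to repeat coordinates \cite[Section III]{SV}, as does \cite{LO} and as we do below.

Etzion \cite{Et} showed that simplex codes have parity check matrices of full row rank with $u=\e$, whereas the extended Hamming code of length $2^m$ needs $2m-1$ rows to reach $u=4$. Together with the uniqueness of the $[8,4,4]$ code, the latter result also gives $u(4,8)\le3$. Our direct proof of this inequality begins with the folklore argument that a sum-free set containing half of $\F_2^m$ is the complement of a hyperplane. Our upper bounds on $\e$ come from Plotkin's averaging argument \cite{Pl}, which is also used in \cite{LO}.

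Problem~\ref{pr:standard} is a relative of the \emph{unique coverage} problem \cite{DFHS,CGUW}, in which one maximizes the number of rows met exactly once, and in which a similar logarithmic factor occurs. The random ordering in Section~\ref{sec:standard} is a standard device, familiar from the Shapley value \cite{Sh}.

These references are given for credit only. Everything that we use is proved below.

\section{Our New Proofs}

Theorem~\ref{thm:main} is the main result of \cite{LO}, including its characterization of equality. Theorem~\ref{thm:standard} is a slightly stronger form of their result on standard form. The simplifications are as follows.

\begin{enumerate}
\item
For the lower bounds on $u(n,n+2)$ and $u(n,n+3)$, the original proof analyzes a recursive family $U_k$, assembles it into block matrices $U_{k,m}$, and extends these according to the residue of $n$. Some of the extensions and the smallest cases are left to the reader. We use one list of rows for each of $k=2,3$, \emph{every} initial segment of which is optimal (Proposition~\ref{prop:construction}).
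\item
The $n\times(n+1)$ matrices with $u=n+1$ are the incidence matrices of trees. As in \cite{LO}, we consider the graph formed by the rows of weight $2$. The original proof then contracts its components and applies induction. We delete one row and one column and take a linear dependence.
\item
The original proof of $u(4,8)\le3$ is a case analysis on column and row weights, and the values of $\e$ are taken from tables. We exhibit a $1$-free triple by a single formula and need no tables.
\item
The original estimate of $u_I(n,n+k)$ passes through an integer program, its relaxation, a binomial summation and the asymptotics of $\operatorname{lcm}(1,\dots,k)$. We need only the fact that a nonempty ordered set has exactly one first element, and we round down.
\end{enumerate}

The proof of the main theorem occupies Sections~\ref{sec:construction} and~\ref{sec:main}. It is independent of Section~\ref{sec:standard}.

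\section{Standard Form and Random Orders}\label{sec:standard}

Let $H_k=1+\frac12+\dots+\frac1k$. The bounds in \cite[Theorem 4.1]{LO} are $\frac n{H_k}-e^{(1+o(1))k}$ from below and $\frac n{H_k}+k$ from above. Both follow from the next statement.

\begin{theorem}\label{thm:standard}
For all positive integers $n$ and $k$,
\[
\frac n{H_k}-2^{k-1}\le u_I(n,n+k)\le\frac{n+k}{H_k}.
\]
\end{theorem}

\begin{proof}
Order $[k]$ uniformly at random and let $Y_i$ be the set of the first $i$ elements. Independently pick $i\in[k]$ with probability $\frac1{iH_k}$, and put $Y=Y_i$. We claim that
\begin{equation}\label{eq:once}
\Pr\bigl(|Y\cap R|=1\bigr)=\frac1{H_k}\qquad\text{for every nonempty }R\subseteq[k].
\end{equation}
Indeed, the first element of $R$ is in position $i$ exactly when $R$ meets $Y_i$ in one element and that element comes last in $Y_i$. Given $Y_i$, each of its $i$ elements is equally likely to come last. Summing over the position gives $1=\sum_{i=1}^k\frac1i\Pr(|Y_i\cap R|=1)$, which is \eqref{eq:once}.

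Now let $A=[I_n\mid B]$ and index the columns of $B$ by $[k]$. For $Z\subseteq[k]$, let $f(Z)$ be the number of rows of $B$ that meet $Z$ exactly once. A $1$-free set of $A$ uses a nonempty set $Z$ of columns of $B$. It must also contain the identity columns of these $f(Z)$ rows, and adding just these columns to $Z$ does give a $1$-free set. Hence
\[
u(A)=\min_{\emptyset\ne Z\subseteq[k]}\bigl(|Z|+f(Z)\bigr).
\]
We have $\mathbb E|Y|=k/H_k$, and $\mathbb Ef(Y)\le n/H_k$ by \eqref{eq:once}. This proves the upper bound.

For the lower bound, let $B$ have $\floor{n\Pr(Y=R)}$ rows equal to $R$ for every nonempty $R\subseteq[k]$, and complete it to $n$ rows with zero rows. A nonempty set $Z$ is met exactly once by $|Z|2^{k-|Z|}\le2^{k-1}$ sets $R$, and rounding loses less than $1$ for each of them. So \eqref{eq:once} gives $f(Z)\ge n/H_k-2^{k-1}$.
\end{proof}

The distribution of $Y$ is, after normalization, the weight vector found in \cite{LO}. Our contribution here is the proof of \eqref{eq:once} and the direct rounding.

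\section{One Construction for All Lengths}\label{sec:construction}

For $k\in\{2,3\}$ and $N>k$, let $A_{k,N}$ be the matrix with column set $[N]$ and rows $r_{k+1},\dots,r_N$, taken from the following lists:
\[
\begin{array}{llll}
k=2:\quad & r_3=\{1,2,3\}, & r_j=\{j-3,j\}\ \ (j\ge4); &\\[4pt]
k=3: & r_4=\{1,2,3,4\},\ & r_j=\{1,j-3,j\}\ \ (j=5,6,7),\ & r_j=\{j-7,j\}\ \ (j\ge8).
\end{array}
\]
The largest element of $r_j$ is $j$, so the rows are linearly independent. For instance,
\[
A_{3,9}=\begin{pmatrix}
1&1&1&1&0&0&0&0&0\\
1&1&0&0&1&0&0&0&0\\
1&0&1&0&0&1&0&0&0\\
1&0&0&1&0&0&1&0&0\\
1&0&0&0&0&0&0&1&0\\
0&1&0&0&0&0&0&0&1
\end{pmatrix}.
\]
Up to reordering, $A_{3,7}$ differs in a single entry from the matrix $U_3$ of \cite{LO}.

\begin{proposition}\label{prop:construction}
We have $u(A_{2,N})\ge\floor{2N/3}$. Also $u(A_{3,N})\ge\floor{4N/7}$ if $N\not\equiv2\pmod 7$, and $u(A_{3,7q+2})\ge4q$ for $q\ge1$.
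\end{proposition}

\begin{proof}
Let $S$ be a $1$-free set and let $T=[N]\setminus S$. The least element $j$ of $S$ is at most $k$, for otherwise $r_j\cap S=\{j\}$. So $S$ meets the row $r_{k+1}=[k+1]$, and therefore meets it at least twice:
\begin{equation}\label{eq:first}
|T\cap[k+1]|\le k-1.
\end{equation}
The rows of weight $2$ force $T$ to be a union of residue classes modulo $2^k-1$ within $[N]$.

If $k=2$, then $T$ contains at most one class by \eqref{eq:first}. Thus $|S|\ge N-\ceil{N/3}=\floor{2N/3}$.

If $k=3$, we claim that
\begin{equation}\label{eq:second}
|T\cap[7]|\le3.
\end{equation}
When $1\in S$, the set $T$ contains at most one element of each pair $\{j-3,j\}$ with $j\in\{5,6,7\}$, for otherwise $r_j\cap S=\{1\}$. When $1\in T$, it contains at most one of $2,3,4$ by \eqref{eq:first}, and it contains $j\in\{5,6,7\}$ only if it contains $j-3$, for otherwise $r_j\cap S=\{j-3\}$. This proves \eqref{eq:second}. The argument also covers $N<7$, since the row $r_j$ is used only when $j\in T$.

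Write $N=7q+t$ with $0\le t\le6$. By periodicity $|T|\le3q+|T\cap[t]|$, so $|S|\ge4q+t-|T\cap[t]|$. The middle row of the following table is read off from \eqref{eq:first} and \eqref{eq:second}.
\[
\begin{array}{c|ccccccc}
t&0&1&2&3&4&5&6\\\hline
\text{lower bound on } t-|T\cap[t]|&0&0&0&1&2&2&3\\
\floor{4t/7}&0&0&1&1&2&2&3
\end{array}
\]
Since $\floor{4N/7}=4q+\floor{4t/7}$, the proposition follows.
\end{proof}

\section{Comparing $u$ and $\e$ When There Are Few Extra Columns}\label{sec:main}

We can now prove the main theorem.

\begin{theorem}[Linial and Orzech]\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{it:gap}
$u(4,8)=3$ and $\e(4,8)=4$. If the pairs $1\le m<n$ are ordered first by $n-m$ and then by $m$, then $u(m,n)=\e(m,n)$ for every pair before $(4,8)$.
\item\label{it:one}
$u(n,n+1)=\e(n,n+1)=n+1$ for all $n\ge1$. An $n\times(n+1)$ matrix $A$ has $\e(A)=n+1$ exactly when it has rank $n$ and all rows of even weight. It has $u(A)=n+1$ exactly when its rows are the edges of a tree on the set of columns.
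\item\label{it:two}
$u(n,n+2)=\e(n,n+2)=\floor{\frac{2n+4}3}$ for all $n\ge1$.
\item\label{it:three}
$u(n,n+3)=\e(n,n+3)$ for all $n\ge1$. The common value is $4q$ if $n=7q-1$ for an integer $q$, and is $\floor{\frac{4n+12}7}$ otherwise.
\end{enumerate}
\end{theorem}

We first record two standard facts.

\begin{proposition}\label{prop:basic}
Let $A$ be an $(N-k)\times N$ matrix.
\begin{enumerate}
\item[(a)] $\min\{\e(A),3\}\le u(A)\le\e(A)$.
\item[(b)] The kernel of $A$ contains a $k$-dimensional subspace whose vectors have total weight at most $2^{k-1}N$. In particular, $\e(A)\le\frac{2^{k-1}N}{2^k-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Even sets are $1$-free, and $1$-free sets of at most two columns are even.

(b) The kernel has dimension at least $k$. In any $k$-dimensional subspace, each coordinate equals $1$ either on no vector or on exactly $2^{k-1}$ vectors.
\end{proof}

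\subsection{Proof of Item \ref{it:gap}}

Suppose that an $m\times n$ matrix has $\e\ge4$. Its columns form a set $X$ of $n$ distinct nonzero vectors in $\F_2^m$, no three of which sum to zero. Hence
\begin{equation}\label{eq:sumfree}
X\cap(x+X)=\emptyset\qquad\text{for every }x\in X.
\end{equation}
In particular $2n\le2^m$. So every matrix of size $1\times5$, $2\times6$ or $3\times7$ has $\e\le3$, and therefore $u=\e$ by Proposition~\ref{prop:basic}(a). The other pairs before $(4,8)$ are covered by Items~\ref{it:one}--\ref{it:three}.

The matrix whose columns are the eight vectors of odd weight in $\F_2^4$ has rank $4$ and $\e\ge4$. By Proposition~\ref{prop:basic}, it follows that $u(4,8)\ge3$ and $\e(4,8)=\floor{64/15}=4$.

Finally, suppose that a $4\times8$ matrix has $u\ge4$, and let $W$ be the complement in $\F_2^4$ of its set of columns $X$. By \eqref{eq:sumfree} and counting, $x+X=W$ for every $x\in X$. Hence $W+W=X+X=W$, so $W$ is a subspace of dimension $3$. Some unit vector $e_i$ lies outside $W$, and then $X=e_i+W$. The vectors of $W$ that vanish in coordinate $i$ form a space of dimension at least $2$. Take two distinct nonzero vectors $y,z$ in this space, and consider the three columns
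\[
e_i+y,\qquad e_i+z,\qquad e_i+y+z.
\]
Row $i$ has weight $3$ on them. Every other row has even weight on them, because their sum is $e_i$. So they form a $1$-free set, a contradiction.\qed

\subsection{Proof of Item \ref{it:one}}

Let $A$ be an $n\times(n+1)$ matrix with column set $V$. Its kernel is nonzero, so $\e(A)\le n+1$. Equality means that the kernel is $\{\mathbf0,\mathbf1\}$, that is, $A$ has rank $n$ and all its rows have even weight. If the rows are the edges of a tree on $V$, then a $1$-free set contains both ends or neither end of each edge, and so equals $V$. Thus $u(A)=\e(A)=n+1$ in this case.

Conversely, suppose that $u(A)=n+1$. Then $\e(A)=n+1$, so all rows have even weight. Let $G$ be the graph on $V$ whose edges are the rows of weight $2$. It suffices to show that $G$ is connected: it has $n+1$ vertices and at most $n$ edges, so it is then a tree that uses every row.

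Suppose that $G$ has a component $C\ne V$. The set $V\setminus C$ is not $1$-free, so some row $r$ has exactly one element $v$ outside $C$. The weight of $r$ is even, and it is not $2$ because no edge leaves $C$. Hence $|r\cap C|\ge3$.

Delete the row $r$ and the column $v$. The remaining matrix has more columns than rows, so it has an even set $S\subseteq V\setminus\{v\}$. Every row of $A$ other than $r$ meets $S$ in an even number of elements. This applies to the edges of $G$, so $S$ either contains $C$ or is disjoint from it. Accordingly, $|r\cap S|$ is at least $3$ or is $0$. Thus $S$ is a $1$-free set of $A$ with at most $n$ columns, a contradiction.\qed

\subsection{Proof of Items \ref{it:two} and \ref{it:three}}

Let $N=n+k$ with $k\in\{2,3\}$. Proposition~\ref{prop:construction} shows that $u(n,N)$ is at least the claimed value. Proposition~\ref{prop:basic} gives $u(n,N)\le\e(n,N)$, and bounds $\e(n,N)$ by $\floor{2N/3}$ for $k=2$ and by $\floor{4N/7}$ for $k=3$.

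It remains only to exclude $\e(A)\ge4q+1$ when $k=3$ and $N=7q+2$. Consider the $3$-dimensional space in Proposition~\ref{prop:basic}(b). Its vectors of even weight form a subspace of dimension at least $2$. So its seven nonzero vectors would all have weight at least $4q+1$, and at least three of them would have weight at least $4q+2$. The total would be at least $28q+10$, which exceeds $4N=28q+8$. Theorem~\ref{thm:main} is proved.\qed

\section{Open Problems}

These arguments do not settle the conjecture of Linial and Orzech. They suggest two smaller questions.

\begin{problem}
Fix $k\ge4$. Is $u(n,n+k)=\e(n,n+k)$ for all sufficiently large $n$?
\end{problem}

\begin{problem}
Theorem~\ref{thm:standard} shows that $\sup_n\bigl(\frac{n+k}{H_k}-u_I(n,n+k)\bigr)\le2^{k-1}+\frac k{H_k}$. How fast does this supremum grow with $k$?
\end{problem}

\end{document}
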